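\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lu}{\mathbf{L}^1}
\newcommand{\CLM}{\mathcal{C}_{[L,M]}}
\newcommand{\He}{\mathcal{H}_\varepsilon}
\newcommand{\Df}{\Delta_{f,M}}

\begin{document}

\title{\bf A short proof of the Kolmogorov entropy estimates for scalar
conservation laws without uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the equation
\[
u_t+f(u)_x=0,\qquad t\geq 0,\ x\in\R,
\]
Ancona, Glass and Nguyen obtained upper and lower bounds on the Kolmogorov
$\ve$-entropy in $\Lu$ of the set of states reached at a time $T>0$ from data of
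bounded size and support. Their flux is either strictly convex or has one
inflection point of finite order. In the second case the known proofs rest on
the BV regularity of $f'(u)$.

We prove these estimates without any regularity theory for nonconvex fluxes.
The main step is a count of the oscillations of a viscous solution, obtained by
following its level curves backward in time.
\end{abstract}

\section{Introduction}

We study the one-dimensional conservation law
\begin{equation}\label{CL}
u_t+f(u)_x=0
\end{equation}
for a real unknown $u(t,x)$ and a flux $f\in C^2(\R)$. After passing to a moving
frame we may assume that
\begin{equation}\label{zero}
f'(0)=0.
\end{equation}
The entropy solutions of \eqref{CL} form a semigroup $(S_t)_{t\geq0}$ of
contractions of $\Lu(\R)$, see \cite{Daf,Kr}. The nonlinearity of $f$ damps
oscillations, so that $S_t$ has compactness properties for $t>0$. Lax
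\cite{Lax78} proposed to measure this effect by the following quantity.

\begin{definition}
Let $\mathcal K$ be a totally bounded subset of a metric space $X$. Its
\emph{$\ve$-entropy} $\He(\mathcal K\,|\,X)$ is the base $2$ logarithm of the
least number of sets of diameter at most $2\ve$ that cover $\mathcal K$.
\end{definition}

For uniformly convex fluxes the $\ve$-entropy of the solution set has order
$1/\ve$. The upper bound is due to De Lellis and Golse \cite{DLG}, and the lower
bound to Ancona, Glass and Nguyen \cite{AGN1}. In \cite{AGN} the latter authors
treated fluxes that satisfy one of two {\bf standing assumptions}.
\begin{itemize}
\item[{\bf (C)}] $f\in C^2(\R)$ is strictly convex.
\item[{\bf (NC)}] $f$ is smooth and, for some even integer $m\geq 2$,
\[
f''(0)=\dots=f^{(m)}(0)=0,\qquad
f^{(m+1)}(0)\,u\,f''(u)>0\quad\text{for all }u\neq0 .
\]
\end{itemize}

The hard part of \cite{AGN} is the upper bound under {\bf (NC)}. Its starting
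point is the theorem of Cheng \cite{Ch} and Marconi \cite{Ma} that $f'(u(t,\cdot))$
has bounded variation, whose proof uses the fine structure of characteristics
near contact discontinuities \cite{Daf85}. Since $f'$ is not injective, a further
study of shocks across the inflection point is needed to return from $f'(u)$
to $u$. Capuani, Dutta and Nguyen \cite{CDN} later computed the entropy of classes
of functions of bounded generalized variation. This gives a second route, through
the $BV^{1/m}$ estimate of \cite[Theorem~3]{Ma}, but that estimate is itself
deduced from the BV bound on $f'(u)$.

The purpose of this note is to give a direct proof. To state the results, put
\[
\CLM=\big\{u_0\in\mathbf L^\infty(\R)\ :\ \operatorname{Supp}u_0\subset[-L,L],\
\|u_0\|_{\mathbf L^\infty}\leq M\big\}
\]
and, for $0<s\leq M$,
\begin{equation}\label{Delta}
\Df(s)=s\cdot\inf\Big\{\Big|\frac{f'(b)-f'(a)}{b-a}\Big|\ :\
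|a|,|b|\leq M,\ \ ab\geq0,\ \ |b-a|\geq s\Big\}.
\end{equation}
Under either assumption, $\Df(s)/s$ is positive and nondecreasing. We write
$\He$ for $\He\big(S_T(\CLM)\,|\,\Lu(\R)\big)$. The two main theorems of
\cite{AGN} are the following.

\begin{theorem}\label{ThC}
Assume \eqref{zero} and {\bf (C)}, and let $L,M,T>0$. For all small $\ve>0$,
\begin{align}
\He&\leq\frac{\Gamma_1^+}{\Df(\ve/\gamma_1^+)}\,,\label{upC}\\[2pt]
\He&\geq\frac{\Gamma_1^-}
{\ve\cdot\min\big\{\max_{[0,6\ve/L]}f'',\ \max_{[-6\ve/L,0]}f''\big\}}\,.\label{lowC}
\end{align}
Here, with a constant $c_1>0$ that depends only on $f$ and $M$,
\[
\Gamma_1^+=c_1\Big(L+T+\frac{L^2}{T}\Big),\qquad
\gamma_1^+=c_1(1+L+T),\qquad \Gamma_1^-=\frac{L^2}{c_1T}\,.
\]
\end{theorem}

\begin{remark}
In the arXiv version of \cite{AGN}, one letter denotes both the large and the
small constant, and the factor $L^2$ in $\Gamma_1^-$ appears in the proof but not
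in the statement. This factor is necessary. For $f(u)=u^2/2$, $M=1$ and $L=T$,
estimate \eqref{sharpC} below gives $\He\leq2400\,T/\ve$, which for small $T$
excludes a bound $\He\geq c/(T\ve)$.
\end{remark}

\begin{theorem}\label{ThNC}
Assume \eqref{zero} and {\bf (NC)}, and let $L,M,T>0$. For all small $\ve>0$,
\begin{align}
\He&\leq c_2\Big(1+L+T+\frac{L^2}{T}\Big)^{m+1}\cdot\frac1{\ve^m}\,,\label{upNC}\\
\He&\geq\frac{L^{m+1}}{c_2T}\cdot\frac1{\ve^m}\,,\label{lowNC}
\end{align}
where $c_2>0$ depends only on $f$ and $M$.
\end{theorem}

\begin{remark}
Our proof gives the stronger upper bound $C(L+T)^{m+1}/(T\ve^m)$, see
\eqref{sharpNC}. When $T\leq L$ this matches \eqref{lowNC} in its dependence on
$L$ and $T$ as well.
\end{remark}

For both upper bounds we count how many times in succession a solution can change
by a given amount $\delta$. Under {\bf (C)} the count follows at once from the
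classical one-sided inequality, which is also the starting point in \cite{AGN}.

Under {\bf (NC)} the closest earlier idea is Marconi's \emph{length estimate}
\cite{Ma}: an oscillation enclosed by two characteristics that carry the same
value must occupy some space, either initially or at time $T$. For an oscillation
of height $A$ it gives a width of order $TA^{m+1}/M$. As noted in
\cite[Section~3]{Ma2}, this falls one power short of the optimal exponent. We
prove a version for viscous solutions in which $M$ is replaced by the oscillation
between the two curves. We then apply it on a dyadic time interval across which
that oscillation changes by a factor of at most two. This recovers the missing
power, and the BV bound on $f'(u)$ is no longer needed.

The other ingredients have familiar origins. The backward continuation of level
curves is a simple case of Sturm's zero number principle \cite{An,Mat}, which Kim
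\cite{Kim} has applied to nonconvex conservation laws. The choice of the time
interval is a standard doubling argument; see \cite{Si} for a related use of
scaling to reach optimal decay rates. Coding a function by a lattice path goes
back to \cite{KT}. For the lower bounds we keep the Hamming cube count of
\cite{AGN1}, but we apply it to pulses that do not interact, so that the
controllability argument of \cite{AGN1,AGN} can be dropped.

Section~\ref{s:pre} lists the textbook facts that we use and proves a covering
lemma. The upper bounds are proved in Section~\ref{s:up} and the lower bounds in
Section~\ref{s:low}.

\section{Notations and preliminaries}\label{s:pre}

Fix $L,M,T>0$. We write $|J|$ for the length of an interval $J$ and $\chi_J$ for
its indicator function, and we set
\[
f'_M=\max_{[-M,M]}|f'|,\qquad l=L+Tf'_M,\qquad \lambda=\max\{1,f'_M\}.
\]
Then
\begin{equation}\label{l}
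f'_M\leq\frac lT,\qquad l\leq\lambda(L+T),\qquad
\frac{l^2}{T}\leq2\lambda^2\Big(L+T+\frac{L^2}{T}\Big).
\end{equation}

Besides uniqueness and $\Lu$-contraction, we use the following classical
properties of entropy solutions. For the first three see \cite{Kr} and
\cite[Chapter~6]{Daf}.
\begin{itemize}
\item[(P1)] \emph{Propagation.} Let $u_0$ take values in a compact interval $J$
and vanish outside $[a,b]$. Then $S_tu_0$ takes values in $J$, has the same
integral as $u_0$, and vanishes outside $[a+t\min_Jf',\,b+t\max_Jf']$. In
particular the elements of $S_T(\CLM)$ vanish outside $[-l,l]$.

\item[(P2)] \emph{Locality.} Consider uniformly bounded entropy solutions whose
supports in $[0,T)\times\R$ are pairwise disjoint and form a locally finite
family. Their sum is an entropy solution up to time $T$. (Near each point with
$t<T$ the sum equals one of its terms.)

\item[(P3)] \emph{Vanishing viscosity.} Let $f$ be smooth, and take smooth
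periodic initial data with values in $[-M,M]$. For each $\nu>0$ the equation
\begin{equation}\label{visc}
u_t+f(u)_x=\nu u_{xx}
\end{equation}
has a global smooth solution with these data, with the same period and with values
in $[-M,M]$. As $\nu\to0$ it converges in $\Lu_{loc}(\R)$, at each time, to the
entropy solution.

\item[(P4)] \emph{The Lax--Ole\u{\i}nik inequality.} If {\bf (C)} holds and $u_0$
is bounded, then $\partial_xf'(S_Tu_0)\leq1/T$ in the sense of distributions
\cite[Section~11.2]{Daf}, \cite{Ho}.
\end{itemize}

Let $v:[-l,l]\to[-M,M]$ be continuous and let $\delta>0$. A \emph{$\delta$-chain
with $n$ steps} is a sequence $x_0<\dots<x_n$ in $[-l,l]$ such that
\[
|v(x_i)-v(x_{i-1})|=\delta\qquad\text{for } i=1,\dots,n.
\]
We denote by $n_\delta(v)$ the largest possible number of steps. It is finite by
uniform continuity, and it vanishes for $\delta>2M$.

\begin{lemma}\label{cover}
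Let $0<\delta\leq M$ and $N\geq M/\delta$. Suppose that every element of
$S_T(\CLM)$ is a limit in $\Lu([-l,l])$ of continuous functions
$v:[-l,l]\to[-M,M]$ with $n_\delta(v)\leq N$. Then $\He\leq10N$ for
$\ve=6l\delta$.
\end{lemma}

\begin{proof}
Let $n=\lceil N\rceil\leq2N$ and take such a function $v$. Start from $x_0=-l$
and, as long as it exists, let $x_{i+1}$ be the first point after $x_i$ at which
$|v-v(x_i)|=\delta$. This gives a $\delta$-chain with at most $n$ steps. We modify
$v$ three times.
\begin{itemize}
\item[(i)] Replace $v(x)$ by $v(x_i)$, where $x_i$ is the last chain point not
exceeding $x$.
\item[(ii)] Add a constant of modulus at most $\delta$, so that the first value
becomes $j\delta$ with $j\in\Z$ and $|j|\leq M/\delta\leq n$.
\item[(iii)] Move each jump to a nearest point of the grid $-l+(2l/n)\Z$.
\end{itemize}
Each modification costs at most $2l\delta$ in $\Lu([-l,l])$. For (iii), this is
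because there are at most $n$ jumps, each of size $\delta$.

The graph of the resulting function is traced from $(-l,0)$ by $n$ moves to the
right of length $2l/n$ and at most $2n$ moves up or down of length $\delta$.
Extra vertical moves at $x=l$ do not change the function, so it is determined by
a word of length $3n$ in three letters. Thus $3^{3n}\leq2^{10N}$ closed balls of
radius $6l\delta$ contain all the functions $v$, and hence all their limits.
\end{proof}

\section{Upper compactness estimates}\label{s:up}

\subsection{Strictly convex fluxes}

\begin{proof}[\bf Proof of the upper bound \eqref{upC} of Theorem~\ref{ThC}]
{\bf 1.} Given $u_0\in\CLM$, let $g$ be a mollification of $f'(S_Tu_0)$ and put
$v=(f')^{-1}\circ g$. Then $v$ is continuous, $|v|\leq M$, and $g'\leq1/T$ by
(P4). As the mollification parameter tends to zero, $v\to S_Tu_0$ almost
everywhere, hence in $\Lu([-l,l])$.

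Let $0<\delta\leq M$ and consider a $\delta$-chain of $v$. In an upward step, the
interval $[v(x_{i-1}),v(x_i)]$ contains an interval of length $\delta/2$ that lies
on one side of zero. Since $f'$ is increasing,
\[
\Df(\delta/2)\leq g(x_i)-g(x_{i-1})\leq\frac{x_i-x_{i-1}}{T}.
\]
So there are at most $2B$ upward steps, where $B=l/(T\Df(\delta/2))$. The downward
steps outnumber the upward ones by at most $2M/\delta$. Taking $a=0$ and $b=M$ in
\eqref{Delta} and using $f'_M\leq l/T$, we find $2M/\delta\leq B$. Hence
$n_\delta(v)\leq5B$, and Lemma~\ref{cover} yields
\begin{equation}\label{sharpC}
\He\leq\frac{50\,l}{T\,\Df\big(\ve/(12l)\big)}\qquad\text{for }0<\ve\leq6lM.
\end{equation}

{\bf 2.} Take $c_1\geq1200\lambda^2$. Then $\gamma_1^+\geq\max\{1,12l\}$. As
$\Df(s)/s$ is nondecreasing,
\[
12l\,\Df\big(\ve/(12l)\big)\geq\gamma_1^+\Df(\ve/\gamma_1^+)\geq\Df(\ve/\gamma_1^+).
\]
Since $600\,l^2/T\leq\Gamma_1^+$ by \eqref{l}, estimate \eqref{sharpC} implies
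\eqref{upC}.
\end{proof}

\subsection{Fluxes with one inflection point of finite order}

Assume {\bf (NC)}. Apart from the smoothness of $f$, we use this assumption only
through the next inequality.

\begin{lemma}\label{flux}
There is $\kappa>0$, depending only on $f$ and $M$, such that
\[
\max_J|f-p|\geq\kappa\,|J|^{m+1}
\]
for every compact interval $J\subset[-M,M]$ and every affine function $p$.
\end{lemma}

\begin{proof}
The ratio $f''(u)/u^{m-1}$ extends to a continuous function without zeros. Hence
$|f''(u)|\geq c|u|^{m-1}$ on $[-M,M]$ for some $c>0$. Let $r=|J|/8$. On one of
the two outer quarters of $J$, say $[z-r,z+r]$, we have $|u|\geq2r$. For some
$\xi$ in this quarter,
\[
4\max_J|f-p|\geq|f(z+r)-2f(z)+f(z-r)|=r^2|f''(\xi)|\geq c\,r^2(2r)^{m-1}.\qedhere
\]
\end{proof}

We decrease $\kappa$ so that also $\kappa M^m\leq f'_M$, and we define
\begin{equation}\label{K}
K=\frac{2^{m+5}\,l}{\kappa\,T}\,.
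\end{equation}
Then $K\geq(2M)^m$, because $f'_M\leq l/T$.

In the next two lemmas $\nu>0$ is arbitrary, and $u$ is a smooth solution of
\eqref{visc} on $(0,\infty)\times\R$, of period $2l$ in $x$, with $|u|\leq M$.
Put $t_k=2^{-k}T$ for $k\geq0$. We call $w\in\R$ \emph{regular} if it is a regular
value of $u$ and of all the functions $u(t_k,\cdot)$. By Sard's theorem almost
every $w$ is regular. By \eqref{visc} there is a potential $U$ with $U_x=u$ and
$U_t=\nu u_x-f(u)$. We set
\[
\Phi_w(t,x)=U(t,x)-wx+tf(w).
\]

\begin{lemma}\label{curve}
Let $w$ be regular and suppose that $u(t_k,\bar x)=w$. Then the problem
\begin{equation}\label{ode}
\dot\gamma=-\frac{u_t}{u_x}(t,\gamma),\qquad\gamma(t_k)=\bar x,
\end{equation}
has a solution on $(0,t_k]$ along which $u=w$ and $u_x\neq0$. The function
$t\mapsto\Phi_w(t,\gamma(t))$ is increasing if $u_x(t_k,\bar x)>0$, and decreasing
if $u_x(t_k,\bar x)<0$.
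\end{lemma}

\begin{proof}
The point $(t_k,\bar x)$ lies in the open set $\{u_x\neq0\}$. Let $\gamma$, defined
on $(\tau,t_k]$, be the maximal backward solution of \eqref{ode} in this set. By
the chain rule, $u=w$ along $\gamma$.

Suppose that $\tau>0$. Choose $s_j\downarrow\tau$ such that $\gamma(s_j)$
converges modulo $2l$ to a point $y$. At $(\tau,y)$ we have $u=w$, and also
$u_x=0$, since otherwise $\gamma$ could be continued. As $w$ is regular,
$u_t\neq0$ at this point, and \eqref{visc} reads $u_t=\nu u_{xx}$ there. By the
implicit function theorem, near $(\tau,y)$ the set $\{u=w\}$ is a graph
$t=\theta(x)$ with
\[
\theta(y)=\tau,\qquad\theta'(y)=0,\qquad
\theta''(y)=-\frac{u_{xx}}{u_t}(\tau,y)=-\frac1\nu<0 .
\]
So near $(\tau,y)$ this set lies in $\{t\leq\tau\}$, which contradicts $s_j>\tau$.
Hence $\tau=0$. Finally, $u_x$ keeps its sign along $\gamma$, and
\[
\frac{d}{dt}\Phi_w(t,\gamma(t))=\nu u_x-f(u)+f(w)+(u-w)\dot\gamma=\nu u_x.\qedhere
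\]
\end{proof}

The differential equation in \eqref{ode} does not involve $w$ and is periodic in
$x$. By uniqueness, these level curves and their translates by multiples of $2l$
keep their strict order as time decreases.

A \emph{$\delta$-excursion} of a function $v$ is an interval $[x,z]$ with
$v(x)=v(z)$ that contains a point $y$ with $|v(y)-v(x)|=\delta$. The following
count is the main step.

\begin{lemma}\label{exc}
Let $\delta>0$. A family of $\delta$-excursions of $v=u(T,\cdot)$ that lie in
$[-l,l]$ and have disjoint interiors has at most $K\delta^{-m}$ members.
\end{lemma}

\begin{proof}
{\bf 1.} \emph{Disjoint strips.} For each excursion, with $x<y<z$ as above, choose
a regular value $a$ strictly between $v(x)$ and $(v(x)+v(y))/2$. There are points
$x<x^-<y<x^+<z$ with $v(x^\pm)=a$. Let $\gamma^\pm$ be the level curves through
$(T,x^\pm)$, and put $I(t)=[\gamma^-(t),\gamma^+(t)]$. The intervals $I(T)$ of the
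various excursions and their translates by multiples of $2l$ are pairwise
disjoint, and they remain so at earlier times. Therefore
\begin{equation}\label{room}
\sum_{\text{excursions}}|I(t)|\leq2l\qquad\text{for }0<t\leq T.
\end{equation}

{\bf 2.} \emph{A local length estimate.} Fix one excursion. Let $J_k$ be the range
of $u(t_k,\cdot)$ on $I(t_k)$, and put
\[
A_k=|J_k|,\qquad d_k=|I(t_k)|.
\]
Thus $A_0\geq\delta/2$, and $A_k\leq2M$ for all $k$. We claim that
\begin{equation}\label{length}
2^{-k-1}\kappa\,T A_k^{m+1}\leq A_kd_k+A_{k+1}d_{k+1}\qquad\text{for all }k\geq0.
\end{equation}

Let $w\neq a$ be a regular value in the interior of $J_k$. The function
$u(t_k,\cdot)-w$ has only simple zeros. It has the same sign at the two ends of
$I(t_k)$, and the opposite sign somewhere inside. Hence it has a zero with $u_x>0$
and a zero with $u_x<0$ inside $I(t_k)$. The level curves through these two points
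stay in the strip. By Lemma~\ref{curve}, $\Phi_w$ increases along the first and
decreases along the second.

For $j=k,k+1$ we thus have $w\in J_j$, so that
$|\partial_x\Phi_w(t_j,\cdot)|=|u(t_j,\cdot)-w|\leq A_j$ on $I(t_j)$. Hence
$\Phi_w(t_j,\cdot)$ varies by at most $A_jd_j$ on $I(t_j)$. It follows that the
increments of $\Phi_w$ from time $t_{k+1}$ to time $t_k$ along any two curves in
the strip differ by at most $A_kd_k+A_{k+1}d_{k+1}$. One such increment is
positive and another is negative. So the increment along $\gamma^-$ satisfies
\[
\big|\Phi_w(t_k,\gamma^-(t_k))-\Phi_w(t_{k+1},\gamma^-(t_{k+1}))\big|
\leq A_kd_k+A_{k+1}d_{k+1}.
\]
Since $\gamma^-$ does not depend on $w$, the left side equals
$2^{-k-1}T\,|f(w)-p(w)|$ for a fixed affine function $p$. By continuity the
inequality holds for all $w\in J_k$, and Lemma~\ref{flux} gives \eqref{length}.

{\bf 3.} \emph{Choice of the time interval.} The sequence $(A_k)$ is bounded and
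$A_0>0$, so there is a first index $k$ with $A_{k+1}\leq2A_k$. For this index
$A_k\geq2^kA_0$. Since $m\geq2$, we have $A_k^m\geq4^k(\delta/2)^m$. Dividing
\eqref{length} by $A_k$, we obtain
\[
2^{k-1}\kappa\,T(\delta/2)^m\leq d_k+2d_{k+1},
\]
and therefore
\[
\kappa\,T(\delta/2)^m\leq8\sum_{j\geq0}2^{-j}\,|I(t_j)| .
\]
The index $k$ no longer appears. We sum this inequality over the excursions. By
\eqref{room}, the right sides add up to at most $32\,l$. So the number of
excursions is at most $32\,l\,(2/\delta)^m/(\kappa T)=K\delta^{-m}$.
\end{proof}

\begin{proof}[\bf Proof of the upper bound \eqref{upNC} of Theorem~\ref{ThNC}]
{\bf 1.} Let $v=u(T,\cdot)$ be as in Lemma~\ref{exc}, and let $x_0<\dots<x_n$ be a
$\delta$-chain of $v$. For each of the $\lfloor n/2\rfloor$ intervals
$[x_{2i},x_{2i+2}]$, either it is a $\delta$-excursion or the values of $v$ at its
ends differ by $2\delta$. At most $K\delta^{-m}$ intervals are of the first kind.
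The point $x_0$ and the right ends of the intervals of the second kind form a
$2\delta$-chain. Hence
\[
n_\delta(v)\leq1+2K\delta^{-m}+2n_{2\delta}(v)\leq3K\delta^{-m}+2n_{2\delta}(v)
\qquad\text{for }0<\delta\leq2M,
\]
where we used $K\geq(2M)^m$. Since $n_\delta(v)=0$ for $\delta>2M$, iteration gives
\begin{equation}\label{steps}
n_\delta(v)\leq3K\delta^{-m}\sum_{j\geq0}2^{j(1-m)}\leq6K\delta^{-m}.
\end{equation}

{\bf 2.} Let $u_0\in\CLM$ be smooth. By (P1) and (P2), the entropy solution with
the periodic data $\sum_{j\in\Z}u_0(\cdot-2lj)$ coincides with $S_Tu_0$ on
$[-l,l]$ at time $T$. By (P3), $S_Tu_0$ is then a limit in $\Lu([-l,l])$ of
continuous functions $v$ that satisfy $|v|\leq M$ and \eqref{steps}. By density
and $\Lu$-contraction, the same holds for every $u_0\in\CLM$.

For $\delta\leq M$ we have $6K\delta^{-m}\geq M/\delta$. Lemma~\ref{cover} and
\eqref{K} now give
\begin{equation}\label{sharpNC}
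\He\leq60K\Big(\frac{6l}{\ve}\Big)^m
=\frac{1920\cdot12^m}{\kappa}\cdot\frac{l^{m+1}}{T\,\ve^m}
\qquad\text{for }0<\ve\leq6lM.
\end{equation}
By \eqref{l}, $l^{m+1}/T=l^{m-1}\cdot l^2/T\leq2\lambda^{m+1}(1+L+T+L^2/T)^m$,
and \eqref{upNC} follows.
\end{proof}

\section{Lower compactness estimates}\label{s:low}

Under \eqref{zero} and either standing assumption, $f'$ vanishes at zero and is
strictly monotone on each side of it. The next lemma uses nothing else about the
flux.

\begin{lemma}\label{pulses}
Let $h=6\ve/L$ or $h=-6\ve/L$, with $\ve>0$ so small that $|h|\leq M$ and
$T|f'(h)|\leq L$. Then
\[
\He\geq\frac{L}{26\,T\,|f'(h)|}\,.
\]
\end{lemma}

\begin{proof}
{\bf 1.} Put $n=\lfloor L/(T|f'(h)|)\rfloor\geq1$ and $r=L/n\geq T|f'(h)|$.
Consider the pulses
\[
\phi_i=h\,\chi_{[-L+2ir,\,-L+(2i+1)r]},\qquad i=0,\dots,n-1.
\]
Between $0$ and $h$, the range of $f'$ has length $|f'(h)|$. By (P1), for $t<T$
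the function $S_t\phi_0$ is supported in an interval of length
$r+t|f'(h)|<2r$. Its translates $S_t\phi_i$ therefore have disjoint supports.
Again by (P1), $S_T\phi_i$ has one sign and integral $hr$, so its $\Lu$ norm is
$|h|r=6\ve/n$.

For $E\subset\{0,\dots,n-1\}$ the function $\sum_{i\in E}\phi_i$ belongs to
$\CLM$. By (P2), its image under $S_T$ is $u_E=\sum_{i\in E}S_T\phi_i$. Hence
\[
\|u_E-u_F\|_{\Lu}=\frac{6\ve}{n}\,\#(E\,\triangle\,F).
\]

{\bf 2.} If $u_E$ and $u_F$ lie in one set of diameter at most $2\ve$, then
$\#(E\,\triangle\,F)\leq n/3$. So such a set contains at most
\[
\sum_{j\leq n/3}\binom nj\leq2^{n/3}\sum_{j=0}^n\binom nj2^{-j}
=2^{n/3}\Big(\frac32\Big)^n
\]
of the $2^n$ functions $u_E$. It follows that
$\He\geq(\frac53-\log_23)\,n\geq n/13$. Since $n\geq L/(2T|f'(h)|)$, the lemma is
proved.
\end{proof}

\begin{proof}[\bf Proof of the lower bounds \eqref{lowC} and \eqref{lowNC}]
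Under {\bf (C)}, $|f'(h)|$ is at most $6\ve/L$ times the maximum of $f''$ between
$0$ and $h$. Lemma~\ref{pulses}, applied with each sign of $h$, gives \eqref{lowC}
as soon as $c_1\geq156$.

Under {\bf (NC)}, Taylor's formula gives $|f'(h)|\leq C|h|^m$ for $|h|\leq M$, with
$C$ depending only on $f$ and $M$. Lemma~\ref{pulses} then gives \eqref{lowNC} as
soon as $c_2\geq26\cdot6^mC$.
\end{proof}

\end{document}
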